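\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{Neutrino Masses and Lepton Mixing from Vacuum Alignment
in Extended Technicolor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an extended technicolor (ETC) theory that accounts for both
neutrino mass-squared differences and all three lepton mixing angles, together
with the charged lepton masses. It has no elementary scalars and no bare masses.
Every condensate is formed by a vectorlike gauge interaction, and its orientation
is found by minimizing the one-loop vacuum energy, with no appeal to a most
attractive channel. Gauge repulsion forces the $|\Delta L|=2$ condensates off the
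diagonal in generation space. The resulting seesaw matrix is real, has
$m_{ee}=m_{e\mu}=0$, and has a $\mu\tau$ minor of fixed sign. With four measured
inputs it predicts normal ordering, $\delta=\pi$,
$\sin^2\theta_{23}=0.507\pm0.012$ and $m_1=6.3$ meV. The derivation holds at
leading order in the ETC couplings. We do not address the quark spectrum or the
125 GeV scalar.
\end{abstract}

\section{Introduction}

The masses and mixings of the leptons are now well measured, but their origin is
unknown. Global analyses determine $\Delta m^2_{21}$, $\Delta m^2_{31}$,
$\theta_{12}$ and $\theta_{13}$ at the percent level, and they find that
$\theta_{23}$ is close to maximal \cite{nufit,valencia}. A theory with elementary
scalars can accommodate these numbers through its Yukawa matrices.

This freedom is absent if electroweak symmetry is broken by technicolor (TC) and
fermion masses are generated by extended technicolor (ETC) \cite{tc}. The only
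continuous parameters are then gauge couplings and vacuum angles. Lepton mixing
has to come from the relative orientation of condensates, which is fixed by the
dynamics. Gauge interactions tend to align condensates with one another, so it is
hard to obtain large mixing angles.

Appelquist and Shrock \cite{as} proposed that light neutrinos arise in such
theories from suppressed Dirac masses and a seesaw \cite{seesaw} driven by
$|\Delta L|=2$ condensates. In an SU(5)$_{ETC}$ model they estimated one neutrino
mass of about 0.05 eV, with large $\nu_\mu$--$\nu_\tau$ mixing. Their condensation
channels were assumed, the favored sequence had only two ETC scales, and the solar
parameters were not obtained. The idea was developed in
Refs.~\cite{lr,aps,later}. The most detailed study \cite{aps} found mixing angles
that were nonzero but unrealistic. Earlier, Appelquist and Evans \cite{ae} had
broken ETC in three stages using only QCD-like dynamics, in the moose language of
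Georgi \cite{moose}, but with no mixing between generations. Related models put
the flavor structure into bare masses \cite{ctsm}. We know of no ETC theory
without scalars that yields the measured lepton mixing.

Here we give one. We keep the two ingredients of Ref.~\cite{as}. From
Ref.~\cite{ae} we take the QCD-like breaking, and the suppression of Dirac masses
by a separate ETC group for the right-handed neutrinos. The new element is the
origin of the mixing. A Majorana condensate lies in a repulsive channel of the
generation-changing gauge interaction. We show that this fixes its orientation,
and that it leads to a real neutrino mass matrix of the type called $A_1$ in
Ref.~\cite{fgm}. That texture and its phenomenology are known
\cite{fgm,texture}, and it has been obtained before from family symmetries with
scalar fields \cite{ahk}. Our result is that the zeros, the reality and a crucial
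sign all follow from vacuum alignment in a theory containing only fermions and
gauge fields.

\section{Majorana Masses and Vacuum Alignment in ETC Theories}

We consider a Dirac matrix $M_D$ and a right-handed Majorana matrix $M_R$, so that
the light neutrino mass matrix is
\beq
m_\nu=-M_D M_R^{-1}M_D^T .
\label{seesaw}
\eeq

We first explain why a new source for $M_R$ is needed. In Ref.~\cite{as} the
leading entry $r_{23}$ comes from a graph containing the gauge boson mixing
$V_1^4\leftrightarrow V^1_5$, where 4 and 5 are SU(2)$_{TC}$ indices. This mixing
is the correlator of $V_1^4$ with $V_1^5=(V^1_5)^\dagger$. Technicolor invariance
requires
\beq
\langle V^t_{1\mu}(k)V^{t'}_{1\nu}(-k)\rangle=\epsilon^{tt'}\Delta_{\mu\nu}(k) .
\eeq
By Lorentz invariance, $\Delta_{\mu\nu}$ is symmetric and even in $k$. Bose
symmetry under $(t,\mu,k)\leftrightarrow(t',\nu,-k)$ then gives
$\Delta_{\mu\nu}=0$. This contribution therefore vanishes for any ETC breaking
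pattern. In the sequence $G_b$ of Ref.~\cite{as}, moreover, all the listed
condensates preserve the SU(2) acting on the ETC indices 2 and 3. The $r_{ij}$
form a triplet of this group, so those condensates do not generate them at any
order. In our model $M_R$ will be linear in a Majorana condensate.

We use two kinds of strongly coupled sector. Each connects two weakly gauged
groups $X={\rm SU}(d_X)$ and $Y={\rm SU}(d_Y)$ with $d_X\ge d_Y$. Their gauge
fields, with the couplings absorbed, are Hermitian matrices $\cA_X$ and $\cA_Y$.
We pad $\cA_Y$ with zeros where necessary. All fermions neutral under the standard
model group $G_{SM}$ are written as right-handed fields.

A {\it unitary link} is an SU($N$) hypercolor theory with fermions $(N;d_X)$,
$(\bar N;\bar d_Y)$ and $d_X-d_Y$ copies of $(\bar N;1)$. Its condensate is
proportional to a unitary matrix $U$ of fixed determinant. For each transverse
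polarization, it adds to the Euclidean action the term
\beq
\frac{1}{2\rho(k)}\Tr(\cA_X-U\cA_YU^\dagger)^2 .
\label{ulink}
\eeq
Here $1/\rho(k)$ is proportional to the difference of the exact broken and
unbroken current correlators, and $\rho(0)=2/f^2$ defines the decay constant.
Terms independent of $U$ only renormalize the gauge kinetic terms.

An {\it orthogonal link} is an SO($N$) theory with vector fermions $\xi$ in the
$d_X$ and $\eta$ in the $\bar d_Y$. Its condensate is $\sigma\Sigma$, with
$\sigma>0$ and
\beq
\Sigma=\begin{pmatrix}S&W\\W^T&S'\end{pmatrix}
\eeq
a symmetric unitary matrix of fixed determinant. The block
$S\propto\langle\xi\xi\rangle$ is a Majorana condensate. The analogue of
(\ref{ulink}) is the squared norm of the gauge variation of $\Sigma$,
\beq
\frac{1}{2\rho(k)}\Tr\big[\cA_X^2+\cA_Y^2+\cA_XS\cA_X^TS^\dagger
+\cA_Y^TS'\cA_YS'^\dagger-2\cA_XW\cA_YW^\dagger\big].
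\label{olink}
\eeq
With $\|S\|^2=\Tr\,S^\dagger S$, unitarity gives
\beq
\|S\|^2=d_X-d_Y+\|S'\|^2 .
\label{count}
\eeq
Thus a Majorana condensate cannot be avoided when $d_X>d_Y$.

Our dynamical input is the following.
\begin{itemize}
\item[(i)] Each vectorlike strong interaction confines and breaks its chiral
symmetry in the standard way, to the diagonal SU($N_f$) or to SO($N_f$)
\cite{align,vw}, and $\rho(k)>0$. For SU($N$) this positivity is Witten's
inequality \cite{witten}. We assume its analogue for SO($N$).
\item[(ii)] The other gauge interactions are weak, and the vacuum minimizes the
one-loop energy \cite{align}
\beq
V=\frac32\int\frac{d^4k}{(2\pi)^4}\ln\det{\cal K}(k) ,
\label{V}
\eeq
where ${\cal K}$ is the quadratic form of the gauge fields \cite{fourpt}.
\end{itemize}

At first order in one link, $V$ is three times the momentum integral of the
expectation value of (\ref{ulink}) or (\ref{olink}). If the propagator of $\cA$ is
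invariant under diagonal phase rotations, then
\beq
\langle\Tr\,\cA S\cA^TS^\dagger\rangle=\sum_{I,J}w_{IJ}|S_{IJ}|^2,\qquad
w_{IJ}=\langle\cA_{II}\cA_{JJ}\rangle+(1-\delta_{IJ})\langle|\cA_{IJ}|^2\rangle .
\label{w}
\eeq
We regard propagators as operators on Hermitian matrices, with inner product
$\Tr\,\cA\cA'$. A propagator equal to the projector onto su($d$) gives
$w_{IJ}=1-1/d>0$ for all $I,J$ on which su($d$) acts. This is the repulsion of the
symmetric channel. It drives $S$ away from the indices that couple to the lightest
gauge bosons.

\section{An Explicit Model}

We take ${\rm SU}(4)_{TC}$ with one family of technifermions. An ETC index $I$
runs over the generations $1,2,3$ and the technicolors $4,\dots,7$. Let $d_j=8-j$,
and let su($d_j$) act on the indices $I\ge j$. The ETC group is the product of
\beq
A_0={\rm SU}(7),\qquad A_j={\rm SU}(d_j),\quad B_j={\rm SU}(d_j)\quad(j=1,2,3),
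\qquad A_4\equiv B_4={\rm SU}(4).
\eeq
The electroweak doublets $Q_L$ and $L_L$ are in the 7 of $A_0$. The singlets
$u_R$, $d_R$ and $e_R$ are in the 7 of $A_1$. The ETC factors are joined by the
following links, each with its own hypercolor group:
\beq
\begin{array}{l|c|c|c}
\mbox{link}&\mbox{hypercolor}&\mbox{anomaly}&\rho\\ \hline
A_0\!-\!A_1&{\rm SU}(3)&+3&\rho^A_0\\
A_j\!-\!A_{j+1}\ \ (j=1,2,3)&{\rm SU}(4)&-4&\rho^A_j\\
B_1\!-\!B_2&{\rm SU}(12)&-12&\rho^B_1\\
B_2\!-\!B_3&{\rm SO}(12)&-12&\rho^B_2\\
B_3\!-\!B_4&{\rm SU}(4)&-4&\rho^B_3\\
A_0\!-\!B_1&{\rm SU}(5)&+5&\rho_D
\end{array}
\label{links}
\eeq
The third column is the contribution to the cubic anomaly of the first-named
group. The second group receives the opposite contribution. A minus sign means
that all representations in the link are conjugated. We call the last entry the
Dirac link and the others the chain links.

The Majorana sector has the gauge group
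${\rm SO}(17)\times{\rm SO}(8)'_2\times{\rm SO}(8)'_3$ and the fermions
\beq
\Xi:\ (7\mbox{ of }B_1;\,17,1,1),\qquad
\eta_2:\ (\bar5\mbox{ of }B_3;\,1,8,1),\qquad
\eta_3:\ (\bar4\mbox{ of }B_4;\,1,1,8).
\eeq
It also has an SU(9) unitary link, with fermions in the $(9;17,1,1)$ and in the
$(\bar9;1,8,1)+(\bar9;1,1,8)+(\bar9;1,1,1)$. We assign $L=1$ to $\Xi$.

The cubic anomalies cancel:
\beq
\begin{array}{lll}
A_0:\ -8+3+5,&\quad A_1:\ 7-3-4,&\quad A_2,A_3:\ 4-4,\\
B_1:\ 17-5-12,&\quad B_2:\ 12-12,&\quad B_3:\ 12-4-8,\qquad A_4:\ 4+4-8 .
\end{array}
\eeq
The hypercharges on $A_0$ sum to zero, as do those on $A_1$, so the mixed
anomalies vanish. The $G_{SM}$ content is that of seven ordinary families. No
fermion bilinear is gauge invariant, so bare masses are forbidden. Every factor
other than $G_{SM}$ is asymptotically free.

The strong groups have few flavors, which makes assumption (i) plausible. For the
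unitary groups, including technicolor, the number of Dirac flavors is at most
$7N/3$. For the orthogonal groups, the number of Weyl flavors is at most $2(N-2)$.

We now follow the symmetry breaking. The highest scale is the decay constant $F_E$
of the SU(9) link. Its orientation enters ${\cal K}$ only through the block that
mixes so(17) with ${\rm so}(8)'_2\oplus{\rm so}(8)'_3$. This block is proportional
to the orthogonal projection of the rotated smaller algebra onto so(17). The
determinant is least when the projection is an isometry, that is, when the smaller
algebra is rotated into so(17). Two diagonal groups SO(8)$_2$ and SO(8)$_3$
therefore remain unbroken, and
\beq
\Xi\to\xi_2\ (8,1)\ +\ \xi_3\ (1,8)\ +\ N_R\ (1,1).
\eeq
The $N_R^I$ are the three right-handed neutrinos and the technineutrino. For
$s=2,3$, the group SO(8)$_s$ with the fermions $\xi_s$ and $\eta_s$ is an
orthogonal link from $B_1$ to $B_{s+1}$. We call these the Majorana links and
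denote their form factors by $\hat\rho_s$.

We take the decay constants of the Dirac and Majorana links to be small compared
with those of the chains to which they attach, and we expand in these ratios. All
hypercolor scales lie above the technicolor scale.

The chain links form a tree rooted at $A_4$. Working outward from the root, we can
gauge each unitary link to $U=1$. For the orthogonal link $B_2$--$B_3$, the energy
at order $g^2$ is a positive combination of $\|S\|^2$ and $\|S'\|^2$. By
(\ref{count}) it is least for $S'=0$. These configurations form a single gauge
orbit, on which we may take $W$ to be the standard inclusion and $S$ to have only
a 22 entry. Then (\ref{olink}) becomes
\beq
\frac{1}{2\rho^B_2}\Big[\Tr X^2+\frac56(\Tr XY)^2\Big],\qquad
X=\cA_{B_2}-\cA_{B_3},
\eeq
where $Y={\rm diag}(0,5,-1,-1,-1,-1,-1)/\sqrt{30}$. The chains thus have a unique
vacuum, which preserves SU(4)$_{TC}$ and three generation numbers.

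We will need the propagators in this vacuum. Say that a generator has level $j$ if
it lies in su($d_j$) and is orthogonal to su($d_{j+1}$). Technicolor generators
have level 4, and $Y$ has level 2. For each generator, the quadratic action is
that of a resistor ladder. A link is a resistance $\rho$, and a gauge kinetic term
is a conductance to ground proportional to $k^2/g^2$. For a generator of level
$j\le3$ the ladder is grounded after its $j$th link. For $Y$ the last resistance
is $6\rho^B_2/11$ instead of $\rho^B_2$.

The propagator at $B_1$ is the input resistance $\lambda$ of this ladder. An input
resistance grows when a resistor is increased or the ladder is extended. Hence, at
every $k$,
\beq
0<\lambda_1<\lambda_Y<\lambda_2<\lambda_3<\lambda_4 .
\label{order}
\eeq
If $\Pi_j$ is the projector onto su($d_j$), the propagators at $B_1$ and $A_0$ are
\beq
\Delta_B=\sum_{j=1}^4\gamma_j\Pi_j-\gamma'\,Y\otimes Y,\qquad
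\Delta_A=\sum_{j=1}^4\gamma^A_j\Pi_j .
\label{props}
\eeq
Here $\gamma_j=\lambda_j-\lambda_{j-1}>0$ with $\lambda_0=0$, and likewise
$\gamma_j^A>0$. Also $\gamma'=\lambda_2-\lambda_Y$ satisfies
$0<\gamma'<\gamma_2$. The propagators at $B_3$ and $B_4$ are positive combinations
of $\Pi_3$ and $\Pi_4$. The propagator between two different groups is a transfer
resistance, and is positive on every generator that reaches both.

\section{Calculations and Results}

We begin with the Majorana links. Inserting $\Delta_B$ in (\ref{w}) gives
$w_{1J}=w\equiv\frac67\gamma_1$ for all $J$, and, for $J,K\ge3$,
\beq
w_{22}=w+\tfrac56(\gamma_2-\gamma'),\qquad w_{2J}=w_{22}+\gamma',\qquad
w_{JK}\ge w_{22}+\tfrac45(\gamma_3+\gamma').
\label{weights}
\eeq
So $w_{22}$ exceeds $w$, and it is strictly the smallest weight with both indices
$\ge2$. The corresponding weights $w'_{IJ}$ at $B_{s+1}$ are positive.

For the link $s$, Eq.~(\ref{count}) and the normalization of the first row of
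$\Sigma$ give
\beq
\sum_{I,J\ge2}|S_{IJ}|^2=s-2+\|S'\|^2+|S_{11}|^2+2\sum_J|W_{1J}|^2 .
\eeq
The energy of this link is therefore, up to a constant,
$V_s=\frac32\int\frac{d^4k}{(2\pi)^4}\,{\cal E}_s/\hat\rho_s$, where
\begin{align}
{\cal E}_s={}&\sum_{I,J}(w_{22}+w'_{IJ})|S'_{IJ}|^2
+2\sum_c\lambda^\times_c\big[1-\Tr(T_cWT_cW^\dagger)\big]\nonumber\\
&+(w_{22}-w)\Big(|S_{11}|^2+2\sum_J|W_{1J}|^2\Big)
+\sum_{I,J\ge2}(w_{IJ}-w_{22})|S_{IJ}|^2 .
\label{sos}
\end{align}
The $T_c$ are an orthonormal basis of su($d_{s+1}$), each of definite level, and
$\lambda^\times_c>0$ is the propagator between $B_1$ and $B_{s+1}$. Since $W$ is a
block of a unitary matrix,
\beq
1-\Tr(T_cWT_cW^\dagger)\ge\tfrac12\|T_cW-WT_c\|^2 .
\eeq
Every term in (\ref{sos}) is thus nonnegative, at every $k$.

All of these terms can vanish together, and this determines the global minimum.
The first sum gives $S'=0$. By Schur's lemma, the second makes $W$ a phase times
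the standard inclusion. Technicolor is therefore preserved, and $S$ is a symmetric
unitary matrix on the first $s$ generations. The remaining terms give $S_{11}=0$
and, for $s=3$, $S_{23}=S_{33}=0$. Three phases remain in the two matrices $S$,
and they can be removed by rephasing the three generations. In generation space we
obtain
\beq
S_3=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad
S_2=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.
\label{S}
\eeq
The energy does not depend on the overall phase of $\eta_s$. That phase absorbs
the constraint on $\det\Sigma$, and with it the hypercolor vacuum angle.

This minimum is nondegenerate apart from the phases. A variation that leaves
(\ref{sos}) zero at second order has $\delta S'=0$ and $\delta W\propto W$.
Linearized unitarity then confines $\delta S$ to the $s\times s$ block. For $s=2$
it gives $\delta S_{22}=-\delta S_{11}^*=0$. For $s=3$ we have
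$\delta S_{11}=\delta S_{23}=\delta S_{33}=0$, and hence
$\delta S_{12}=-\delta S_{23}^*=0$. The condition $\delta S_{23}=0$ needs
$\gamma'>0$, which is why $B_2$--$B_3$ was chosen to be an orthogonal link.

We next include the heavy SO(17) gauge bosons. Those that connect different pieces
of $\Xi$ have a common mass. They generate
$-\frac G2\sum_{a<b}J^{ab}_\mu J^{ab\,\mu}$, with $G=1/F_E^2>0$ and
$J^{ab}_\mu=i(\bar\Xi^a\gamma_\mu\Xi^b-\bar\Xi^b\gamma_\mu\Xi^a)$. In
two-component notation, a Fierz transformation shows that this contains
\beq
{\cal L}\supset G\sum_{a<b}\sum_{I,J}(\Xi^{aI}\Xi^{aJ})^\dagger(\Xi^{bI}\Xi^{bJ})
+h.c.
\eeq
The two bilinears belong to different confining groups, or one is made of $N_R$,
so the expectation values factorize. The same interaction therefore gives a
Majorana mass and a coupling between the two links \cite{other}:
\beq
M_R=-2G(\sigma_3S_3+\sigma_2S_2)^*,\qquad
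V_{23}=-2G\sigma_2\sigma_3\,{\rm Re}\,\Tr\,S_2^\dagger S_3 .
\label{MR0}
\eeq

For small $G$, the term $V_{23}$ displaces the vacuum slightly from (\ref{S}). Fix
the phases by requiring $(S_3)_{13}$, $(S_3)_{22}$, $(S_2)_{12}$ and the
technicolor blocks of $W$ to be positive. The displaced minimum is then unique, by
nondegeneracy. The potential and the phase conditions are invariant under complex
conjugation, so this minimum is real.

At first order, $V_{23}$ is linear in
\beq
y=(S_2)_{22},\qquad z=(S_2)_{13},\qquad x=(S_3)_{12}.
\eeq
The modes $y$ and $z$ carry different generation numbers and do not mix. Unitarity
gives $(S_2)_{11}=-y$, so the energy for $y$ is $\mu y^2-2G\sigma_2\sigma_3y$.
Hence
\beq
y=\frac{G\sigma_2\sigma_3}{\mu}>0,\qquad
\mu=\frac32\int\frac{d^4k}{(2\pi)^4}\,\frac{w_{22}-w}{\hat\rho_2}>0 .
\label{y}
\eeq

We work in the regime where $\beta\equiv\sigma_2/\sigma_3\ll1$ and $y=O(\beta)$,
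with the three $\rho^B_j$ comparable. The curvature of $V_s$ scales as
$\sigma_s^2$, so $z=O(\beta)$ and $x=O(\beta^2y)$. With $M=2G\sigma_3$ we find
\beq
M_R=-M\begin{pmatrix}-\beta y&\beta&1\\ \beta&1&0\\1&0&0\end{pmatrix},\qquad
M_R^{-1}=-\frac1M\begin{pmatrix}0&0&1\\0&1&-\beta\\1&-\beta&\beta(\beta+y)
\end{pmatrix}.
\label{MR}
\eeq
The omitted terms are $O(\beta^2)$ in the unit entries and $O(\beta^3)$ elsewhere.
Higher orders in the ETC couplings cannot generate $x$, $y$ or $z$ by themselves.
At $G=0$ these modes are charged under an unbroken U(1), which acts on the
generations as ${\rm diag}(1,0,-1)$ together with phase rotations of $\xi_2$ and
$\eta_2$.

We turn to the Dirac link. Let $O$ be the adjoint action of its condensate $U$.
The chains $A$ and $B$ share only the technicolor generators, so the propagator
between $A_0$ and $B_1$ is $\lambda^\times\Pi_4$ with $\lambda^\times>0$. The link
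contributes $\Tr\ln(1+\Gamma/\rho_D)$ to the integrand of (\ref{V}), where
\beq
\Gamma=\Delta_A+O\Delta_BO^T-\lambda^\times(O\Pi_4+\Pi_4O^T).
\eeq
At first order in $1/\rho_D$, the only dependence on $U$ is through
$-2\lambda^\times\Tr\,O\Pi_4$. This is least when $O$ acts trivially on su(4), so
that $U={\rm diag}(u,e^{i\alpha}1_4)$ with $u\in{\rm U}(3)$. At second order, the
dependence on $u$ is
\beq
-\frac{1}{\rho_D^2}\sum_j\gamma^A_j\,\Tr\big(O^T\Pi_jO\,\Delta_B\big).
\eeq
By (\ref{order}), su($d_j$) is spanned by the eigenvectors of $\Delta_B$ with the
largest eigenvalues, and these are separated from the rest by a gap. Among
projectors of a given rank, the trace with $\Delta_B$ is greatest only for the
projector onto that span \cite{fan}. Hence $U$ preserves su(6) and su(5), and $u$
is diagonal. Its phases can be absorbed in the lepton fields.

The charged lepton and Dirac mass matrices are consequently diagonal in the same
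basis. Each entry is the technilepton condensate $\sigma_{TC}$ times a
zero-momentum propagator of the boson that connects generation $i$ to technicolor.
The relevant propagators run from $A_0$ to $A_1$ for the charged leptons, and from
$A_0$ to $B_1$ for the neutrinos. With all $\rho$'s at $k=0$, define
\beq
a_i=\sum_{j=1}^i\rho^A_j,\qquad b_i=\sum_{j=1}^i\rho^B_j,\qquad
T_i=\rho_0^A+a_i+\rho_D+b_i .
\eeq
The resistor network is now a single loop, and it gives
\begin{align}
m_{\ell_i}&=\sigma_{TC}\,\frac{a_i(\rho_D+b_i)}{T_i}\simeq\sigma_{TC}\,a_i ,
\label{ml}\\
D_i\equiv(M_D)_{ii}&=\sigma_{TC}\,\frac{b_i(\rho^A_0+a_i)}{T_i}
\simeq(m_{\ell_i}+m_0)\frac{b_i}{\rho_D},
\label{D}
\end{align}
where $m_0=\sigma_{TC}\rho_0^A$. The three links $\rho_j^A$ reproduce $m_e$,
$m_\mu$ and $m_\tau$. Their ordering identifies $i=1,2,3$ with $e,\mu,\tau$. The
Dirac masses are suppressed by $b_i/\rho_D\ll1$.

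We can now combine (\ref{seesaw}), (\ref{MR}) and (\ref{D}). After changing the
sign of $\nu_\mu$, we obtain our main result,
\beq
m_\nu=m_*\begin{pmatrix}0&0&p\\0&1&q\\p&q&(1+r)q^2\end{pmatrix},
\label{main}
\eeq
with
\beq
m_*=\frac{D_2^2}{M},\qquad p=\frac{D_1D_3}{D_2^2},\qquad
q=\beta\frac{D_3}{D_2},\qquad r=\frac y\beta=\frac{G\sigma_3^2}{\mu}>0 .
\label{pars}
\eeq
These four parameters can be adjusted independently through $\rho_D$, $\rho^A_0$,
$\sigma_2$ and $G$. The zeros, the reality and the sign of $r$ cannot be adjusted.
Corrections to the zeros are further suppressed by powers of $D_1/D_2\ll1$.

To compare with experiment we use the standard parametrization of the lepton mixing
matrix ${\cal U}$, with $t_{ij}=\tan\theta_{ij}$. Reality implies
$\varepsilon\equiv\cos\delta=\pm1$. The first row of (\ref{main}) says that the
signed eigenvalues obey $\hat m_k\,{\cal U}_{ek}=m_{e\tau}\,{\cal U}_{\tau k}$. As
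is familiar for this texture \cite{fgm,texture}, this gives
\beq
\hat m_1:\hat m_2:\hat m_3=(t_{12}t_{23}-\varepsilon s_{13}):
-\Big(\frac{t_{23}}{t_{12}}+\varepsilon s_{13}\Big):
\frac{\varepsilon c_{13}^2}{s_{13}} .
\label{ratios}
\eeq
The measured ratio $\Delta m_{21}^2/\Delta m^2_{31}$ then yields a quadratic
equation for $t_{23}$. For inverted ordering it has no real root. For normal
ordering we use the first fit in Table 2 of Ref.~\cite{nufit}:
\beq
s_{12}^2=0.3039,\quad s_{13}^2=0.02240,\quad
\Delta m^2_{21}=7.451\times10^{-5}\ {\rm eV}^2,\quad
\Delta m^2_{31}=2.514\times10^{-3}\ {\rm eV}^2 .
\eeq
The equation becomes
\beq
1.867\,t_{23}^2+0.645\,\varepsilon\,t_{23}-1.264=0 ,
\eeq
and it has one positive root for each $\varepsilon$. The entries of $m_\nu$ follow
from (\ref{ratios}) and the three invariants of the matrix.

For $\varepsilon=+1$ we get $s_{23}^2=0.31$, which is excluded by experiment. This
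solution has $r=-0.42$, so the model excludes it as well. For $\varepsilon=-1$ we
get $t_{23}=1.013$ and
\beq
m_*=28.9\ {\rm meV},\qquad p=0.377,\qquad q=0.758,\qquad r=0.57 .
\label{fit}
\eeq
The sign of $r$ derived in (\ref{y}) is thus the one that the data require. The
predictions are normal ordering and
\beq
\delta=\pi,\qquad \sin^2\theta_{23}=0.507\pm0.012,\qquad
(m_1,m_2,m_3)=(6.3,\,10.7,\,50.5)\ {\rm meV}.
\label{pred}
\eeq
The error is propagated from the four inputs, treated as independent. The
effective mass in neutrinoless double beta decay vanishes at this order, and that
in beta decay is 10.9 meV.

The fit quoted above gives $\delta=(207^{+24}_{-38})^\circ$ and
$\sin^2\theta_{23}=0.480^{+0.076}_{-0.015}$ \cite{nufit}. An independent analysis
gives $\delta=(1.08^{+0.12}_{-0.11})\pi$ and
$0.454<\sin^2\theta_{23}<0.576$ at $2\sigma$ \cite{valencia}. Both agree with
(\ref{pred}). The mass sum is 68 meV. This is above the 95\% cosmological limit of
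about 61 meV in $\Lambda$CDM, and below the limit of about 0.12 eV for evolving
dark energy \cite{cosmo}.

As an example, let all three $\rho^B_j$ equal $2/F^2$. Then (\ref{fit}) is
reproduced by
\beq
m_0=2.8\ {\rm MeV},\qquad \beta=0.031,\qquad y=0.017,
\eeq
with $D_1:D_2:D_3=0.015:1:24.6$. The expansion in $\beta$ is therefore justified.

The absolute scales involve strong matrix elements, and we can only estimate them.
Scaling from QCD gives $\sigma_{TC}\simeq0.05$ TeV$^3$. The four links of the $A$
chain then have decay constants of about 190, 440, 31 and 8 TeV. Take $F=300$ TeV
and a Dirac link with decay constant 2 TeV. This gives $D_2\simeq10$ keV and
$M\simeq3$ GeV. Vacuum saturation gives
$\mu\simeq\frac{5}{88}\rho_2^B\sigma_2^2$, and so
\beq
F_E\simeq4\times10^4\ {\rm TeV},\qquad \sigma_3^{1/3}\simeq130\ {\rm TeV},\qquad
\sigma_2^{1/3}\simeq40\ {\rm TeV}.
\eeq
These values respect the assumed hierarchies. No superheavy Majorana mass appears.
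The three heavy neutrinos have masses close to $M$ and $M(1\pm\beta/\sqrt2)$. They
mix mainly with $\nu_\tau$, with total strength
$D_3^2/M^2\simeq5\times10^{-9}$.

The derivation of (\ref{main}) is controlled when the ETC couplings are weak. In
that limit the mixing angles and the mass ratios within each lepton sector can
keep their observed values, but $m_\tau$ is too small relative to the electroweak
scale. At the physical scales just quoted the couplings cannot all be weak, because
$1/g_{TC}^2$ is the sum of eight terms $1/g^2$. They are of the order of the
critical couplings for condensation, and some may exceed them. The numerical
example is therefore an extrapolation to strong ETC coupling, as were the
estimates of Ref.~\cite{as}.

\section{Conclusions}

We have constructed an anomaly-free gauge theory, without scalars or bare masses,
in which a dynamical seesaw gives realistic neutrino masses and lepton mixing. The
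orientation of every condensate that shapes the lepton mass matrices was derived
from the vacuum energy, using QCD-like chiral symmetry breaking and one-loop gauge
boson exchange. Repulsion by the sequentially broken ETC interaction makes the
Majorana condensates antidiagonal. Their mutual attraction then fixes the one
remaining physical sign. Four parameters describe the neutrino sector, and the
predictions (\ref{pred}) agree with present oscillation data. Leptonic CP
violation, a clearly nonmaximal $\theta_{23}$, or a confirmed mass sum below 68
meV would rule the model out.

The model is large, and it is not a complete theory of electroweak symmetry
breaking. The quarks have the same mass pattern as the charged leptons and do not
mix. QCD-like technicolor does not account for the 125 GeV scalar or the precision
electroweak data. We have not studied the constraints from flavor-changing
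processes, or from the light Nambu-Goldstone bosons associated with the
undetermined phases. The form of (\ref{main}), however, uses the technicolor
sector only through a nonzero technilepton condensate. The mechanism may therefore
carry over to more realistic dynamical Higgs sectors.

\begin{thebibliography}{99}
\bibitem{fourpt} Equation (\ref{V}) omits connected four-current correlators of
the hypercolor sectors. They enter at the same order in the weak couplings as the
terms we keep in two steps only: the alignment of the SU(9) link, and that of the
matrix $u$ in the Dirac link. They are subleading there for a large number of
hypercolors, and also when the gauge bosons are much lighter than the confinement
scale of the link.
\bibitem{other} The other terms generated by SO(17) exchange involve one link at a
time and depend on its orientation only through $\|S'\|^2$. They change the first
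coefficient in (\ref{sos}) by a small relative amount and do not move the minimum.
\end{thebibliography}

\end{document}
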